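\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Photoacoustic tomography without monotonicity]{Determination of the sound speed and the initial pressure in photoacoustic tomography without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In photoacoustic tomography one records a single acoustic wave, whose speed and initial pressure may both be unknown. We prove that this record determines both, for every nonzero initial pressure, in the class of piecewise analytic speeds with unknown analytic interfaces. No monotonicity, smallness or decay of the local energy is assumed. In even dimensions we prove that, for any given nonzero initial pressure, a generic speed is distinguished from all other bounded measurable speeds. We also obtain uniqueness among smooth speeds for generic pressures under a convexity condition, and we extend the monotonicity theorem of Kian and Uhlmann.
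\end{abstract}

\maketitle

\section{Introduction}

A short electromagnetic pulse absorbed by tissue raises the pressure there almost instantly. The excess pressure then travels outwards as ultrasound and is recorded around the body. Photoacoustic and thermoacoustic tomography aim to image the tissue from this record. The usual model is
\begin{equation}\label{intro}
\begin{cases}c^{-2}(x)\partial_t^2u-\Delta u=0&\text{in }\R_+\times\R^n,\\ u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=0&\text{in }\R^n,\end{cases}
\end{equation}
where $f$ is the initial pressure and $c$ is the sound speed. For known $c$, the recovery of $f$ is well understood \cite{SU1}. In practice $c$ is unknown too, and the linearized joint problem is unstable \cite{SU2}.

Finch and Hickmann \cite{FH} related the joint problem to transmission eigenvalues and treated radial speeds. Liu and Uhlmann \cite{LU} and Knox and Moradifam \cite{KM} used low frequency expansions to handle constant speeds and harmonic differences $c_1^{-2}-c_2^{-2}$. Kian and Uhlmann \cite{KU} allowed every $f\neq0$. Their main theorem assumes exponential decay of the local energy, and a continuous difference $c_1-c_2$ having one sign on each of finitely many disjoint compact sets and vanishing elsewhere. Kian and Liu \cite{KL} dispensed with decay for certain speeds which are constant on balls, possibly with spherical holes. The works \cite{KT,MZ,Mor} impose a relation between the two unknowns. One dimensional media are treated in \cite{F}, and generic data on closed manifolds in \cite{FK}. The general problem is open, see \cite{Mor}. Here we solve it for piecewise analytic speeds in every dimension $n\geq2$, and for generic speeds in even dimensions.

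\section{Statement of the results}

Let $n\geq2$ and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. As in \cite{KU}, we replace $-\Delta$ by $\A v=-\operatorname{div}(a\nabla v)$, where the known matrix $a\in C^1(\R^n)$ is real, symmetric, uniformly positive definite, and equal to the identity outside a ball. A \emph{speed} is a positive function $c$ with $c,c^{-1}\in L^\infty(\R^n)$ and $c=1$ outside $\overline\Omega$. Any other exterior constant is reduced to $1$ by rescaling time. A \emph{source} is a function $f\in H^1(\R^n)$ supported in $\overline\Omega$. Given speeds $c_j$ and sources $f_j$, $j=1,2$, let $u_j$ solve
\begin{equation}\label{eq1}
\begin{cases}c_j^{-2}\partial_t^2u_j+\A u_j=0&\text{in }\R_+\times\R^n,\\ u_j(0,\cdot)=f_j,\quad \partial_tu_j(0,\cdot)=0&\text{in }\R^n.\end{cases}
\end{equation}
We study the implication
\begin{equation}\label{U}
(u_1=u_2\text{ on }\R_+\times\partial\Omega)\ \Longrightarrow\ (c_1=c_2\text{ and }f_1=f_2).
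\end{equation}

\begin{Def}
A speed $c$ is \emph{piecewise analytic} if there is a compact embedded real-analytic hypersurface $\I$ without boundary, possibly empty or disconnected, such that $c$ is real-analytic in $\R^n\setminus\I$ and, near each point of $\I$, its restrictions to the two sides extend analytically across $\I$. The components of $\I$ are called \emph{interfaces}.
\end{Def}

Our main result is the following.

\begin{Thm}\label{t1}
Let $a$ be real-analytic near $\overline\Omega$, for instance $\A=-\Delta$. If $c_1$ and $c_2$ are piecewise analytic and $f_1\neq0$, then \eqref{U} holds.
\end{Thm}

For speeds which are merely bounded, a sign condition is needed only in an outer layer.

\begin{Thm}\label{t2}
Let $f_1\neq0$. Let $K_1,\dots,K_N\subset\overline\Omega$ be disjoint compact sets whose union has connected complement, and let $c_1=c_2$ outside this union. Assume that for each $i$ there are a sign $\varepsilon_i$, a number $r_i>0$, a compact set $F_i$ and an open set $O_i$, both possibly empty, such that $F_i\subset O_i\subset K_i$ and, almost everywhere,
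\[\varepsilon_i(c_1-c_2)\geq0\ \text{ on }K_i\setminus F_i,\qquad \varepsilon_i(c_1-c_2)\geq r_i\ \text{ on }O_i\setminus F_i.\]
Then \eqref{U} holds.
\end{Thm}

In even dimensions we need no hypothesis on the second pair. Let $X$ be a Fr\'echet space of real functions with $C_0^\infty(\Omega)\subset X\subset L^\infty(\Omega)$, the second inclusion being continuous. Examples are $L^\infty(\Omega)$ and the space $Y$ of real smooth functions on $\R^n$ supported in $\overline\Omega$. The speeds with $c^{-2}-1\in X$ are identified with an open subset $\mathcal X$ of $X$.

\begin{Thm}\label{t3}
Let $n$ be even, $\A=-\Delta$ and $f_1\neq0$. There is a dense $G_\delta$ subset of $\mathcal X$ such that, for $c_1$ in this subset, \eqref{U} holds for every speed $c_2$ and every source $f_2$.
\end{Thm}

Our last result concerns a given smooth speed and a generic source.

\begin{Thm}\label{t4}
Let $n\geq3$, $\A=-\Delta$, and let $c_1$ be a smooth speed with $x\cdot\nabla c_1<c_1$. There is a dense $G_\delta$ subset of $Y$ such that, for $f_1$ in this subset, \eqref{U} holds for every smooth speed $c_2$ and every source $f_2$.
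\end{Thm}

Theorem \ref{t1} assumes no relation between the two speeds. The number, shape and nesting of the interfaces are unknown, those of $c_1$ may cross or touch those of $c_2$, the difference may change sign anywhere, and the media may be trapping. It is a counterpart, for one passive measurement, of the theorem of Kohn and Vogelius \cite{KV} on piecewise analytic conductivities. The closest earlier results are those of \cite{KL}. They require spherical interfaces, piecewise constant values subject to further restrictions such as equal radii, the bound $c<\sqrt2$, and $\int c^{-2}f\,dx\neq0$. Theorem \ref{t1} removes all these conditions, provided that the spheres belonging to one speed do not touch each other.

With $F_i=O_i=\emptyset$, Theorem \ref{t2} is the main theorem of \cite{KU} without its decay and continuity assumptions. The possibility of taking $F_i\neq\emptyset$ parallels the discreteness theorem for transmission eigenvalues of Sylvester \cite{Sy}.

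We do not prove \eqref{U} for all pairs with $f_1\neq0$. That statement would settle the determination of a speed by one known incident wave, a formally determined problem which remains open (compare \cite{RS}). Theorem \ref{t1} does not cover interfaces with corners or junctions. All our results use an infinite observation time, and none gives stability.

Let us describe the method. As in \cite{FH,KU}, equal data produce solutions of an interior transmission problem. When $c_1-c_2$ changes sign at the boundary of its support, discreteness of the transmission eigenvalues is not known in general \cite{CV}. We use instead that our solutions extend to all of $\R^n$ and, at large imaginary frequencies $i\lambda$, grow by at most $e^{C\lambda}$ from one ball to a larger one. The transmission conditions force them to decay exponentially away from a set of codimension two, and a Phragm\'en--Lindel\"of argument shows that the two properties are incompatible. For Theorem \ref{t3} we use all the sheets of the logarithmic continuation of the resolvent, which turn one measurement into infinitely many. Relations between these sheets are studied in \cite{CH}, and the genericity argument follows the pattern of \cite{Uh}. Theorem \ref{t4} is reduced to lens rigidity \cite{SUV}. Encoding lens data in one measurement goes back to \cite{HLO}, where the source is chosen by the observer.

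Section 3 constructs the solutions at imaginary frequencies. Theorem \ref{t2} is proved in Section 4, Theorem \ref{t1} in Section 5, and Theorems \ref{t3} and \ref{t4} in Section 6. Three auxiliary lemmas are collected in the appendix.

\section{Preliminary properties of solutions of \eqref{eq1}}

From now on $f_1\neq0$ and $u_1=u_2$ on $\R_+\times\partial\Omega$. By Lemma \ref{a1}, it suffices in each theorem to prove $c_1=c_2$. We put
\[\rho_j=c_j^{-2},\qquad q=\rho_1-\rho_2,\qquad L_j=\A+\lambda^2\rho_j.\]
We fix $\rho_->0$ with $\rho_j\geq\rho_-$, and a ball $B_R=\{|x|<R\}$ containing $\overline\Omega$ and $\supp(a-I)$. Constants never depend on $\lambda$. Solutions of $(\A+Q)w=0$, with $Q$ real and bounded, are $C^1$. By \emph{unique continuation} we mean that a nonzero solution in a connected open set vanishes only on a null set \cite{FG,GL}.

Uniqueness for the exterior Dirichlet problem gives $u_1=u_2$ outside $\overline\Omega$. The operator $P_j=c_j^2\A$ is selfadjoint and nonnegative in $L^2(\rho_jdx)$, and
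\[U_j(p):=(P_j+p^2)^{-1}f_j=p^{-1}\int_0^\infty e^{-pt}u_j(t,\cdot)\,dt,\qquad \re p>0.\]
Thus $U_j$ is bounded in $H^1(\R^n)$ for $\re p\geq1$. By \cite[Theorem 1.1]{SZ}, $U_j$ continues meromorphically, with values in $H^2_{\rm loc}(\R^n)$, to the Riemann surface of $\log p$. On this surface
\begin{equation}\label{cont}
(\A+p^2\rho_j)U_j(p)=\rho_jf_j,\qquad U_1(p)=U_2(p)\ \text{ outside }\overline\Omega.
\end{equation}

\begin{prop}\label{p1}
There is a sequence of numbers $\lambda\to+\infty$, and for each of them functions $w_1,w_2$ on $\R^n$, such that $L_jw_j=0$, $w_1=w_2$ outside $\overline\Omega$, and
\begin{equation}\label{doub}
0<\norm{w_1}_{L^2(B_{4R})}\leq e^{C\lambda}\norm{w_1}_{L^2(B_{3R})}.
\end{equation}
\end{prop}

\begin{proof}
For $\lambda\geq1$ such that $e^{i\pi}\lambda$ is not a pole, set
\[w_j=U_j(\lambda)-U_j(e^{i\pi}\lambda).\]
The first two properties follow from \eqref{cont}. For \eqref{doub} we use the following identities for the modified Bessel functions:
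\begin{equation}\label{bes}
\mathrm K_\mu(e^{i\pi}z)=e^{-i\pi\mu}\mathrm K_\mu(z)-i\pi\mathrm I_\mu(z),\qquad \mathrm K_\mu\mathrm I_\mu'-\mathrm K_\mu'\mathrm I_\mu=1/z.
\end{equation}
Take $\chi\in C_0^\infty(B_{2R})$ equal to one near $\overline{B_R}$. For $\re p>0$, and hence on the whole surface,
\[(1-\chi)U_1(p)=G_p*[\Delta,\chi]U_1(p),\]
where $G_p(x)=(2\pi)^{-n/2}(p/|x|)^{n/2-1}\mathrm K_{n/2-1}(p|x|)$. By \eqref{bes}, $\norm{G_p}_{L^1(B_{6R})}\leq e^{C\lambda}$ at $p=e^{i\pi}\lambda$. Young's inequality, the bound on $U_1(\lambda)$ and Caccioppoli's inequality give
\begin{equation}\label{up}
\norm{w_1}_{L^2(B_{4R})}\leq e^{C\lambda}\big(1+\norm{w_1}_{L^2(B_{3R})}\big).
\end{equation}

It remains to bound the last norm from below. For a spherical harmonic $Y_\ell$ of degree $\ell$ and $r\geq R$, separation of variables gives, with $\mu=\ell+n/2-1$,
\[y(p,r):=r^{n/2-1}\int_{\mathbb S^{n-1}}U_1(p,r\theta)Y_\ell(\theta)\,d\theta=\alpha(p)\mathrm K_\mu(pr).\]
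Here $\alpha$ is meromorphic on the surface. By Lemma \ref{a1} we can choose $Y_\ell$ so that $\alpha\not\equiv0$. The function $y(\cdot,R)$ is then nonzero, holomorphic and bounded in $\re p\geq1$. By the Phragm\'en--Lindel\"of theorem it cannot decay faster than every exponential on the real axis. Hence $|\alpha(\lambda)|\geq e^{-C\lambda}$ along a sequence $\lambda\to\infty$. By continuity we may choose it so that $e^{i\pi}\lambda$ avoids all poles.

Put $z(r)=y(\lambda,r)-y(e^{i\pi}\lambda,r)$ and $z_0(r)=\mathrm K_\mu(e^{i\pi}\lambda r)$. The unknown coefficient $\alpha(e^{i\pi}\lambda)$ drops out of their Wronskian, and \eqref{bes} gives
\[zz_0'-z'z_0=-i\pi\alpha(\lambda)/r.\]
Since $z$ is the $Y_\ell$ coefficient of $w_1$, integration over $R<r<2R$ yields $|\alpha(\lambda)|\leq e^{C\lambda}\norm{w_1}_{H^1(B_{2R})}$. Thus $\norm{w_1}_{L^2(B_{3R})}\geq e^{-C\lambda}$, and \eqref{up} implies \eqref{doub}.
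\end{proof}

In Sections 4 and 5, $\lambda$ runs through this sequence. By unique continuation both $w_j$ are nonzero almost everywhere. The difference $v=w_1-w_2$ satisfies
\begin{equation}\label{v}
L_2v=-\lambda^2qw_1,
\end{equation}
and so it vanishes in the unbounded component of $\R^n\setminus\supp q$.

\section{Proof of Theorem \ref{t2}}

Fix $i$. Exchanging $(\rho_1,w_1)$ and $(\rho_2,w_2)$ if necessary, we may assume that $q\geq0$ on $K_i\setminus F_i$, with a positive lower bound on $O_i\setminus F_i$. The function $v$ vanishes outside the disjoint compact sets $K_1,\dots,K_N$. Hence $v_i=1_{K_i}v$ belongs to $H^2(\R^n)$, and $L_2v_i=-\lambda^21_{K_i}qw_1$. Pair this equation with $w_1=w_2+v$ and use $L_2w_2=0$:
\[-\lambda^2\int_{K_i}q|w_1|^2dx=\langle L_2v_i,v_i\rangle\geq0.\]
Caccioppoli's inequality, with a cutoff in $C_0^\infty(O_i)$ equal to one near $F_i$, now gives
\[\int_{K_i\setminus F_i}q|w_1|^2\leq C\int_{F_i}|w_1|^2\leq\frac C{\lambda^2}\int_{O_i\setminus F_i}|w_1|^2\leq\frac C{\lambda^2}\int_{K_i\setminus F_i}q|w_1|^2.\]
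For large $\lambda$ all these integrals vanish. As $w_1\neq0$ almost everywhere, $q=0$ almost everywhere on $K_i$. \qed

\section{Proof of Theorem \ref{t1}}

We suppose that $q\neq0$ and derive a contradiction.

\subsection{The outer boundary of the support of $q$}

Let $\I_j$ be the hypersurface associated with $c_j$. The points of $\I_j$ near which $c_j$ is analytic form an open and closed subset of $\I_j$, and we discard them. Then $\I_j\subset\overline\Omega$. By analyticity, two distinct interfaces meet in a set which is nowhere dense in each.

An interface $\Gamma$ which meets $\supp q$ is contained in $\supp q$. Indeed, if $\Gamma$ belongs to only one of the speeds, then near each point of a dense subset of $\Gamma$ exactly one of $\rho_1,\rho_2$ is analytic. If it belongs to both, it meets no other interface, and $\Gamma\setminus\supp q$ is open and closed in $\Gamma$.

Let $D$ be the complement of the unbounded component of $\R^n\setminus\supp q$. It is a compact subset of $B_R$ with nonempty interior, $\partial D\subset\supp q$, and $w_1=w_2$ outside the interior of $D$. Near a point of $\partial D$ the function $q$ vanishes on an open set without vanishing identically, so it is not analytic there. Therefore \emph{every point of $\partial D$ lies on an interface contained in $D$.}

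We call $x_*\in\partial D$ \emph{regular} if it lies on exactly one interface $\Gamma$ and, near $x_*$,
\begin{equation}\label{reg}
D=\{d\geq0\},\qquad q=b\,d^m\ \text{ in }\{d>0\},\qquad b(x_*)\neq0.
\end{equation}
Here $d$ is a signed distance to $\Gamma$, $m\geq0$ is an integer, and $b$ is analytic. The remaining points of $\partial D$ form a compact set $\Sigma$. We put $d_\Sigma=\min(1,\dist(\cdot,\Sigma))$, with $d_\Sigma=1$ if $\Sigma$ is empty.

\begin{lem}\label{l1}
Let $\gamma$ be an analytic parametrization of an interface $\Gamma$ near $x_0=\gamma(0)$. There are arbitrarily short vectors $e\in\R^{n-1}$ such that $d_\Sigma(\gamma(te))\geq\kappa|t|$ for some $\kappa>0$ and all $t\in[-1,1]$.
\end{lem}

\begin{proof}
At most two interfaces $\Gamma_i$ pass through $x_0$. Let $d_i$ be signed distances to them. Near $x_0$, $q$ is given piecewise by at most four analytic functions. Write each nonzero one as $d_i^mb$ with $b|_{\Gamma_i}\not\equiv0$. Let $H_i$ be the restriction to $\Gamma_i$ of the product of these factors $b$ and of the signed distance to the other interface, if there is one. It is a nonzero analytic germ.

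At a point of $\partial D\cap\Gamma_i$ where $H_i\neq0$, no other interface is present, $q$ vanishes on one side, and \eqref{reg} holds on the other. So, near $x_0$, $\Sigma$ lies in the union of the sets $\{x\in\Gamma_i:H_i(x)=0\}$. The tangent cone at $x_0$ of such a set lies in the zero set, in $T_{x_0}\Gamma_i$, of the lowest homogeneous part of $H_i$. That zero set is a symmetric cone which meets $T_{x_0}\Gamma$ in a proper algebraic subset. It suffices to take a short $e$ with $d\gamma(0)e$ outside these cones.
\end{proof}

\subsection{Growth of the solutions}

By the maximum principle, $|w_j|$ attains its maximum over $D$ on $\partial D$, where $w_1=w_2$. Multiplying both functions by the same constant, we arrange that
\begin{equation}\label{nor}
\max_D|w_j|=\max_{\partial D}|w_j|=1,\qquad j=1,2.
\end{equation}

\begin{lem}\label{l2}
Let $\gamma$ be an analytic parametrization of $\I_j$ near $\gamma(0)$. Then $w_j\circ\gamma$ extends holomorphically to a complex neighborhood of $0$ independent of $\lambda$, and is bounded there by $e^{C\lambda}$.
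\end{lem}

\begin{proof}
We use the classical device of adding a variable. The function $\tilde w_j(x,s)=e^{i\lambda s}w_j(x)$ solves
\begin{equation}\label{lift}
\operatorname{div}_x(a\nabla_x\tilde w)+\partial_s(\rho_j\partial_s\tilde w)=0\quad\text{in }B_{4R}\times(-1,1).
\end{equation}
This elliptic equation does not depend on $\lambda$. Near $\I_j\times(-1,1)$ it is a transmission problem with analytic coefficients and an analytic interface. Its solutions are therefore analytic up to the interface from each side \cite{CDN}; see also \cite[Chapter 6]{Mo}. Fix $x_0\in\I_j$ and apply Baire's theorem in the Hilbert space of $L^2$ solutions of \eqref{lift}. We obtain a complex ball $\mathcal B$ centered at $(x_0,0)$ such that the two one-sided restrictions of every solution have holomorphic extensions $\tilde w^\pm$ satisfying
\begin{equation}\label{hol}
\sup_{\mathcal B}|\tilde w^\pm|\leq C\norm{\tilde w}_{L^2(B_{4R}\times(-1,1))}.
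\end{equation}
As $w_2=w_1$ outside $D$, it remains to show that $N_\lambda:=\norm{w_1}_{L^2(B_{4R})}\leq e^{C\lambda}$.

Otherwise $\lambda^{-1}\log N_\lambda\to\infty$ along a subsequence. Call a sequence of functions negligible on a set if its $L^2$ norm there is $O(e^{-M\lambda})$ for every $M$. The sequence $\tilde w_1/N_\lambda$ is bounded in $L^2$, and by \eqref{nor} it is negligible over the interior of $D$.

For an elliptic equation with Lipschitz coefficients in a connected open set, a solution of $L^2$ norm at most one has norm at most $C\epsilon^\theta$, $\theta>0$, on each compact subset. Here $\epsilon\leq1$ is either its norm on a fixed open subset or the norm of its Cauchy data on a fixed smooth piece of the boundary \cite{ARRV}. Hence negligibility spreads through each component of $(B_{4R}\setminus\I_1)\times(-1,1)$.

It also crosses the interfaces. If it holds on one side, then \eqref{hol} and the two constants theorem show that the holomorphic extension from that side is negligible on a smaller complex ball. The Cauchy data on the interface are then negligible, and so is the solution on the other side. Thus $w_1/N_\lambda$ is negligible on $B_{3R}$, contrary to \eqref{doub}.
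\end{proof}

\subsection{Decay away from $\Sigma$}

\begin{lem}\label{l3}
There is $\delta>0$ such that, for every $\eta>0$ and all large $\lambda$,
\[|w_j(x)|\leq e^{\lambda(\eta-\delta d_\Sigma(x))},\qquad x\in D,\ j=1,2.\]
\end{lem}

\begin{proof}
The number $\delta\leq1/3$ will be small, depending only on $a$ and $\rho_-$. Mollifying $d_\Sigma$, we obtain a smooth $\psi$ with $0\leq\psi\leq1$, $|\nabla\psi|\leq1$ and $|\psi-d_\Sigma|\leq\eta$. For small $\delta$ and large $\lambda$, $L_je^{-\delta\lambda\psi}\geq0$ on $D$. Let $x_\lambda$ maximize $e^{\delta\lambda\psi}|w_1|$ over $\partial D$. The maximum principle gives
\begin{equation}\label{max}
|w_j(x)|\leq|w_1(x_\lambda)|\,e^{\delta\lambda(\psi(x_\lambda)-\psi(x))},\qquad x\in D.
\end{equation}
In particular $e^{-\lambda}\leq|w_1(x_\lambda)|\leq1$. We claim that no subsequence of $x_\lambda$ converges to a regular point. Then $\psi(x_\lambda)\leq2\eta$ for large $\lambda$, and the lemma follows from \eqref{max}.

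Suppose that $x_\lambda\to x_*$, with $x_*$ regular and $\Gamma,b,m$ as in \eqref{reg}. Put $D_\lambda=\lambda(D-x_\lambda)$ and
\[W_\lambda(y)=\frac{w_1(x_\lambda+y/\lambda)}{w_1(x_\lambda)},\qquad Z_\lambda(y)=\lambda^m\,\frac{v(x_\lambda+y/\lambda)}{w_1(x_\lambda)}.\]
Then $W_\lambda(0)=1$ and $|W_\lambda|\leq e^{\delta|y|}$ on $D_\lambda$. The sets $D_\lambda$ converge locally smoothly to a half space $\overline H=\{\nu\cdot y\geq0\}$, where $\nu=\nabla d(x_*)$.

\emph{Compactness of $W_\lambda$.} Parametrize $\Gamma$ near $x_*$ by $\gamma$. There $w_1=w_2$ on $\Gamma$. So, whichever speed $\Gamma$ belongs to, Lemma \ref{l2} shows that $g=(w_1\circ\gamma)/w_1(x_\lambda)$ is holomorphic and bounded by $e^{C\lambda}$ in a fixed complex ball. Let $s$ be real and close to $0$, and let $e$ be a fixed short real vector. Taylor's formula provides a real quadratic polynomial $T$, with bounded coefficients and $T(0)=0$, such that
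\[\psi(\gamma(s))-\psi(\gamma(s+te))\leq T(t),\qquad -1\leq t\leq1.\]
By \eqref{max}, the function
\[h(z)=g(s+ze)\exp\big(-\delta\lambda[\psi(x_\lambda)-\psi(\gamma(s))+T(z)]\big)\]
is bounded by $1$ on $[-1,1]$, and it is bounded by $e^{C\lambda}$ on the unit disc. Lemma \ref{a2}(i) yields $|\nabla g(s)|\leq C\lambda e^{\delta\lambda|\gamma(s)-x_\lambda|}$. Hence the traces of $W_\lambda$ on $\partial D_\lambda$ are locally uniformly Lipschitz.

By the boundary H\"older estimate for the Dirichlet problem, a subsequence of $W_\lambda$ converges locally uniformly, up to the boundary, to some $W\in C(\overline H)$ with
\[(\A_*+\rho_1^*)W=0\ \text{ in }H,\qquad |W|\leq e^{\delta|y|},\qquad W(0)=1.\]
Here $\A_*$ is $\A$ frozen at $x_*$, and $\rho_j^*$ is the limit of $\rho_j$ at $x_*$ from inside $D$.

\emph{Compactness of $Z_\lambda$.} Let $\tilde L$ be $\lambda^{-2}L_2$ written in the variable $y$. The function $Z_\lambda$ vanishes outside the interior of $D_\lambda$, and \eqref{v} gives
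\[\tilde LZ_\lambda=-\lambda^mq(x_\lambda+y/\lambda)W_\lambda\quad\text{in }\R^n.\]
By \eqref{reg}, $|q(x)|\leq C|x-x_\lambda|^m$ everywhere. The right-hand side is therefore bounded by $C\Theta$, where $\Theta(y)=\exp(2\delta\sqrt{1+|y|^2})$. For small $\delta$ we have $\tilde L\Theta\geq\rho_-\Theta/2$, so $|Z_\lambda|\leq C\Theta$ by the maximum principle. By interior $W^{2,p}$ estimates, a subsequence converges in $C^1_{\rm loc}(\R^n)$. Its limit $Z$ vanishes outside $H$ and satisfies
\[(\A_*+\rho_2^*)Z=-b(x_*)(\nu\cdot y)^mW\ \text{ in }H,\qquad |Z|\leq C\Theta.\]

A linear change of variables, with norm controlled by $a$, turns $\A_*$ into $-\Delta$ and $H$ into the upper half space. If $\delta$ is small, Lemma \ref{a3} applies to $W$ and a constant multiple of $Z$. It gives $W(0)=0$, a contradiction.
\end{proof}

\subsection{End of the proof}

By \eqref{nor} there are points $x_\lambda\in\partial D$ with $|w_1(x_\lambda)|=|w_2(x_\lambda)|=1$. After passing to a subsequence, they lie on a single interface $\Gamma\subset D$, say $\Gamma\subset\I_j$, and converge to a point $x_0$. Parametrize $\Gamma$ near $x_0=\gamma(0)$ and write $x_\lambda=\gamma(s_\lambda)$. Take $e$ and $\kappa$ from Lemma \ref{l1}, with $e$ so short that, by Lemma \ref{l2},
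\[h_\lambda(z)=w_j(\gamma(s_\lambda+ze))\]
is holomorphic near the closed unit disc and bounded there by $e^{A\lambda}$. Since $\Gamma\subset D$ and $s_\lambda\to0$, Lemma \ref{l3} gives, for every $\eta>0$ and large $\lambda$,
\[|h_\lambda(t)|\leq e^{2\eta\lambda}e^{-\delta\kappa\lambda|t|},\qquad -1\leq t\leq1.\]
Apply Lemma \ref{a2}(ii) to $e^{-2\eta\lambda}h_\lambda$. We get $1=|h_\lambda(0)|\leq e^{(2\eta-\epsilon_0)\lambda}$, where $\epsilon_0>0$ does not depend on $\eta$. This is false for $\eta<\epsilon_0/2$. Hence $q=0$. \qed

\section{Proof of Theorems \ref{t3} and \ref{t4}}

In this section $\A=-\Delta$. We start with even $n$ and fix some notation from scattering theory. For $k>0$, let $R_0=R_0(k)$ be the outgoing resolvent of $-\Delta-k^2$, acting in $L^2(B_R)$. Define $E:L^2(B_R)\to L^2(\mathbb S^{n-1})$ by
\[E\sigma(\theta)=\Big(\frac{k^{n-2}}{2(2\pi)^{n-1}}\Big)^{1/2}\int e^{-ik\theta\cdot x}\sigma(x)\,dx.\]
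For integer $\mu$, the Hankel function obeys $H^{(1)}_\mu(e^{im\pi}z)=(-1)^{m\mu}(H_\mu^{(1)}(z)-2mJ_\mu(z))$. Applied to the kernel of $R_0$, this gives
\begin{equation}\label{mon}
R_0(e^{im\pi}k)=R_0-imE^*E\quad(m\in\mathbb Z),\qquad R_0-R_0^*=iE^*E.
\end{equation}
Given a speed $c$ and a source $f$, put $\rho=c^{-2}$ and $Q=k^2(\rho-1)$. The operator $I-R_0Q$ is invertible by Rellich's lemma and unique continuation. We set
\[\Psi=(I-R_0Q)^{-1}E^*,\qquad S=I+iEQ\Psi,\qquad \beta=E(I-QR_0)^{-1}\rho f.\]
The scattering matrix $S$ is unitary and $S-I$ is compact. For $g\neq0$, $\Psi g$ is a nonzero solution of $(\Delta+k^2\rho)w=0$ in $B_R$. If primes refer to a second speed, \eqref{mon} and the resolvent identity give
\begin{equation}\label{var}
E(I-QR_0)^{-1}=S\Psi^*,\qquad S'-S=iS\Psi^*(Q'-Q)\Psi'.
\end{equation}
The scattering matrix at one $k>0$ determines a real, bounded, compactly supported $Q$. See \cite{Na,No} for $n\geq3$ and \cite{BIY,Bu} for $n=2$.

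\begin{prop}\label{p2}
Let $n$ be even. Then $S_1^{-l}\beta_1=S_2^{-l}\beta_2$ for all $k>0$ and all integers $l\geq0$. Consequently $c_1=c_2$ if, for some $k$, every eigenvalue of $S_1$ is simple and no eigenvector is orthogonal to $\beta_1$.
\end{prop}

\begin{proof}
By continuity in $k$, we may assume that none of the points $p_m=ke^{i(m-1/2)\pi}$, $m\geq0$, is a pole of $U_1$ or $U_2$. Omitting the index $j$, put
\[U^{(m)}=U(p_m),\qquad \sigma_m=\rho f+QU^{(m)}=(-\Delta-k^2)U^{(m)},\qquad \beta^{(m)}=E\sigma_m.\]
By \eqref{cont}, the two functions $U^{(m)}_j$ differ by a compactly supported function. Hence $\beta^{(m)}$ is the same for both pairs.

Continuing the identity $U=R_0(\rho f+QU)$ and using \eqref{mon}, we find $U^{(m)}=R_0\sigma_m-imE^*\beta^{(m)}$. Therefore $\beta^{(0)}=\beta$ and $U^{(m)}-U^{(0)}=-im\Psi\beta^{(m)}$. Applying $EQ$, we obtain
\[\big(I+m(S-I)\big)\beta^{(m)}=\beta.\]
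With $z=1-1/\tau$, the function
\[\tau\longmapsto\tau^{-2}\big[(S_1-z)^{-1}\beta-(S_2-z)^{-1}\beta\big]\]
thus vanishes at all positive integers. It is holomorphic and bounded in $\re\tau\geq1$, because $1-|z|^2\geq|\tau|^{-2}$ there. Its zeros violate the Blaschke condition, so it vanishes identically. Expansion at $z=0$ proves the first assertion.

By the mean ergodic theorem, the closed span of the vectors $S_1^{-l}\beta$ contains the projection of $\beta$ onto each eigenspace of $S_1$. Under the stated hypothesis this span is the whole space. Then $S_1^{-1}=S_2^{-1}$, and so $c_1=c_2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t3}.} Take $k=1$ and $f=f_1$, so that $Q=\rho-1$ ranges over $\mathcal X$. For an integer $N\geq1$, and for $g$ in a countable dense subset of $L^2(\mathbb S^{n-1})$, consider the conditions
\begin{itemize}
\item[(a)] $\dist(g,\operatorname{ran}(S-I))<1/N$;
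\item[(b)] each eigenvalue $\zeta$ of $S$ with $|\zeta-1|\geq1/N$ is simple, and its eigenvector is not orthogonal to $\beta$.
\end{itemize}
Each defines an open subset of $\mathcal X$. Together they imply that $1$ is not an eigenvalue and that the hypothesis of Proposition \ref{p2} holds. By Baire's theorem it suffices to prove that each set is dense. We use perturbations $Q_t=Q+t\varphi$, with real $\varphi\in C_0^\infty(\Omega)$ and small $t$.

For (a), take $\varphi\geq0$, $\varphi\neq0$. If $S_tg_t=g_t$ and $S_sg_s=g_s$ with $s\neq t$, then \eqref{var} shows that $\Psi_tg_t$ and $\Psi_sg_s$ are orthogonal in $L^2(\varphi\,dx)$. This space is separable. By unique continuation, $1$ is therefore an eigenvalue of $S_t$ for at most countably many $t$. For all other $t$, $S_t-I$ has dense range.

For (b), choose $\epsilon<1/N$ such that no eigenvalue satisfies $|\zeta-1|=\epsilon$. The total multiplicity in $|\zeta-1|>\epsilon$ is finite and locally constant, so we can treat the eigenvalues one at a time. By \eqref{var}, the derivatives at $t=0$ are
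\[\dot S=iS\Psi^*\varphi\Psi,\qquad \dot\beta=S\Psi^*\varphi(f+U^{(0)}).\]
Suppose that an eigenvalue with orthonormal eigenvectors $e_1,e_2$ splits under no such perturbation. Then $\langle\dot Se_1,e_2\rangle=0$ for every $\varphi$, so $\Psi e_1\overline{\Psi e_2}=0$ in $\Omega$. This contradicts unique continuation. Finitely many small perturbations thus make all these eigenvalues simple.

Now let $\zeta$ be one of them, with eigenvector $e$. Suppose that $\beta_t\perp e_t$ for every $\varphi$ and all small $t$. Then $\beta_t=(S_t-\zeta_t)h_t$ for a unique $h_t\perp e_t$, depending smoothly on $t$. Differentiating and pairing with $e$, we get $\langle\dot\beta-\dot Sh_0,e\rangle=0$, that is,
\[\int\varphi\,(f+\tilde U)\overline{\Psi e}\,dx=0,\qquad \tilde U=U^{(0)}-i\Psi h_0.\]
As $\varphi$ is arbitrary, $f+\tilde U=0$ in $\Omega$. But $-\Delta\tilde U=\rho(f+\tilde U)$, so $f$ is harmonic in $\Omega$. Since $f\in H_0^1(\Omega)$, this gives $f=0$, a contradiction. Hence a small perturbation achieves $\langle\beta,e\rangle\neq0$, and (b) is dense. \qed

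\medskip
\noindent\textbf{Proof of Theorem \ref{t4}.} Let $\Phi^j_t$ be the Hamiltonian flow of $c_j(x)|\xi|$, and write $(x,\xi)^*=(x,-\xi)$. The hypothesis on $c_1$ implies that $\Phi^1$ is nontrapping and that the spheres $|x|=r$ are strictly convex for $c_1^{-2}dx^2$. In this situation, the global theorem of \cite{SUV} says that $c_1=c_2$ as soon as the lens relations on $B_R$ agree. These relations map the entry point and direction of a geodesic to its exit point and direction. We use standard facts on semiclassical measures \cite{Zw}, taken relative to $L^2(\rho_jdx)$.

Fix $\chi\in C_0^\infty((0,\infty))$ equal to one near $1$. For $\zeta=(x_0,\xi_0)$ with $x_0\in\Omega$ and $c_1(x_0)|\xi_0|=1$, put
\[\psi_h(x)=h^{-n/4}\phi\big((x-x_0)/\sqrt h\big)\cos\big((x-x_0)\cdot\xi_0/h\big).\]
Here $\phi\in C_0^\infty(\R^n)$ is real and normalized so that $\norm{\psi_h}^2\to2$. This family has semiclassical measure $\delta_\zeta+\delta_{\zeta^*}$, and $\chi(h\sqrt{P_1})\psi_h-\psi_h\to0$ in $L^2$.

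Consider the set of $f\in Y$ such that $\norm{b\chi(h\sqrt{P_1})f-\psi_h}<1/N$ for some $h<1/N$ and $b>0$. It is open. It is also dense. Indeed, $\chi(h\sqrt{P_1})f=O(h^\infty)$ for every $f\in Y$, so the set contains $f+h^M\psi_h$ for each $M$ and all small $h$. Let $f_1$ belong to all these sets, for all $N$ and for a countable dense set of $\zeta$.

For each such $\zeta$ there are a sequence $h\to0$ and numbers $b_h$ such that the functions $F_j=b_h\chi(h\sqrt{P_j})f_j$ satisfy $F_1=\psi_h+o(1)$. The wave $e^{-it\sqrt{P_j}}F_j$ is obtained by integrating $u_j(s)=\cos(s\sqrt{P_j})f_j$ against a Schwartz function of $s$ independent of $j$. The two waves therefore agree outside $\overline\Omega$. The operators $P_j$ have no eigenvalues, so by the RAGE theorem the mass of these waves in $B_R$ tends to zero in time average. Hence $\norm{F_1}=\norm{F_2}$.

Along a subsequence, $F_2$ thus has a semiclassical measure $\mu$ of mass at most $2$. Put $\gamma(t)=\Phi^1_t\zeta$. By Egorov's theorem,
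\[(\Phi^2_t)_*\mu=\delta_{\gamma(t)}+\delta_{\gamma(-t)^*}\quad\text{over }\R^n\setminus\overline\Omega.\]
For large $|t|$ the right-hand side already has mass $2$, so equality holds everywhere. Let $\tilde\gamma$ be the orbit of $\Phi^2$ equal to $\gamma$ for $t\ll0$. Then $\tilde\gamma(0)$ is an atom of $\mu$, and for $t\gg0$ the point $\tilde\gamma(t)$ is $\gamma(t)$ or $\gamma(-t)^*$. The second case reads $\tilde\gamma(t)=\tilde\gamma(-t)^*$. It would imply $\tilde\gamma(0)=\tilde\gamma(0)^*$, which is impossible. So $\tilde\gamma=\gamma$ for $t\gg0$.

By continuity this holds for all orbits of $\Phi^1$ that meet $\Omega$. The other orbits are common to both flows. The lens relations agree, and $c_1=c_2$. \qed

\section{Appendix}

The first lemma and its proof are those of the appendix of \cite{KU}.

\begin{lem}\label{a1}
Let $c$ be a speed, $f$ a source and $P=c^2\A$. If $(P+p^2)^{-1}f$ vanishes outside $B_R$ for all $p>0$, then $f=0$.
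\end{lem}

\begin{proof}
Let $\mu_l$ and $\Pi_l$ be the Dirichlet eigenvalues and eigenprojections of $P$ in $B_{2R}$. In this ball $(P+p^2)^{-1}f=\sum_l(\mu_l+p^2)^{-1}\Pi_lf$. The series is meromorphic in $p^2$ and vanishes for $|x|>R$, so its residues $\Pi_lf$ vanish there too. By unique continuation they are zero.
\end{proof}

\begin{lem}\label{a2}
Let $A>0$, $\kappa\geq0$ and $\lambda\geq2$. Let $h$ be holomorphic near the closed unit disc, with $|h|\leq e^{A\lambda}$ on the disc and $|h(t)|\leq e^{-\kappa\lambda|t|}$ on $[-1,1]$.
\begin{itemize}
\item[(i)] We have $|h'(0)|\leq C_A\lambda$.
\item[(ii)] If $\kappa>0$, then $|h(0)|\leq e^{-\epsilon_0\lambda}$, with $\epsilon_0=\epsilon_0(A,\kappa)>0$.
\end{itemize}
\end{lem}

\begin{proof}
For $z=x+iy=re^{i\theta}$ in the upper half disc, consider the harmonic function
\[\mathcal H(z)=\frac{2\kappa}\pi\im\big(z\log(-iz)\big)=\frac{2\kappa}\pi\big(y\log r+x(\theta-\pi/2)\big).\]
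It equals $-\kappa|x|$ on the diameter and is at least $-\kappa$ on the arc. Moreover $x(\theta-\pi/2)\leq0$. The harmonic measure of the arc is at most $Cy$ for $r\leq1/2$. The maximum principle for $\lambda^{-1}\log|h|-\mathcal H$, and the same argument in the lower half disc, give
\[\log|h(z)|\leq\lambda|y|\Big(C(A+\kappa)-\frac{2\kappa}\pi\log\frac1r\Big),\qquad r\leq1/2.\]
For (i), use this with $\kappa=0$ and apply Cauchy's inequality on $r=1/\lambda$. For (ii), fix $r$ so small that the bracket is at most $-1$. The mean value inequality then gives $\log|h(0)|\leq-2r\lambda/\pi$.
\end{proof}

\begin{lem}\label{a3}
Write $y=(y',t)$ and $H=\{t>0\}$. Let $\sigma>0$, let $\rho_1,\rho_2\geq4\sigma^2$ be constants, and let $m\geq0$ be an integer. Suppose that $W\in C(\overline H)$ and $Z\in C^1(\R^n)$ are $O(e^{\sigma|y|/2})$, that $Z=0$ for $t\leq0$, and that
\[(-\Delta+\rho_1)W=0,\qquad(-\Delta+\rho_2)Z=t^mW\qquad\text{in }H.\]
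Then $W(\cdot,0)=0$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the space of functions on $\R^{n-1}$ whose Fourier transform is holomorphic in the tube $|\im\xi|<3\sigma/2$ and rapidly decreasing there. In this tube $\omega_j=(\xi\cdot\xi+\rho_j)^{1/2}$ is holomorphic and $\re\omega_j>\sigma$. We regard $\omega_j$ as a Fourier multiplier. For $\varphi\in\mathcal G$, the function $e^{-t\omega_j}\varphi$ is smooth in $\overline H$ and solves $(-\Delta+\rho_j)h=0$. Shifting the contour shows that it is $O(e^{-\sigma(|y'|+t)})$, together with its derivatives.

Put $g=W(\cdot,0)$. The function $W(\cdot,t)*\varphi-g*e^{-t\omega_1}\varphi$ solves the first equation, vanishes at $t=0$, and is $O(e^{\sigma|y|/2})$. It is therefore zero, by comparison with the supersolution $\int_{\mathbb S^{n-1}}e^{\sigma\theta\cdot y}d\theta$. Since $\omega_1$ is even, it follows that $\int W(\cdot,t)\varphi\,dy'=\int g\,e^{-t\omega_1}\varphi\,dy'$ for all $\varphi\in\mathcal G$.

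The Cauchy data of $Z$ vanish on $\partial H$. Green's formula with the test function $e^{-t\omega_2}\varphi$ thus gives
\[0=\int_0^\infty t^m\int g\,e^{-t(\omega_1+\omega_2)}\varphi\,dy'\,dt=m!\int g\,(\omega_1+\omega_2)^{-m-1}\varphi\,dy'.\]
The multiplier $(\omega_1+\omega_2)^{m+1}$ preserves $\mathcal G$. Hence $g$ annihilates $\mathcal G$, which contains all translated Gaussians, and $g=0$.
\end{proof}

\end{document}
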